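\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Randomized Block Search Trees Revisited:\\
Short Proofs of High Load and Write Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(\alpha,\eps)$-Randomized Block Search Tree (RBST) of Safavi and Seybold
is a uniquely represented dictionary for external memory. In expectation, a
search reads $O(\eps^{-1}+\log_\alpha n)$ blocks, an update writes
$O(\eps^{-1}+\log_\alpha(n)/\alpha)$ blocks, and the asymptotic load-factor is
at least $1-\eps$.

We derive these bounds, for the same trees, from two elementary facts about the
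gaps of a random sample. The size bound, which was the long part of the
analysis, becomes an induction with a one-line step. We also recover the bounds
for range searches and for the block-reads of updates.
\end{abstract}

\section{Introduction}

A search tree for external memory packs up to $\alpha$ keys into each block. It
is judged by how many blocks a search reads, how many an update writes, and how
well its blocks are filled. B-Trees~\cite{BM72} do well on these counts, but
their shape carries information about the order of past updates.

\paragraph{Unique representation in external memory}
A data structure is \emph{uniquely represented} (UR) if its state is a function
of its present contents and of random choices made at the start.
Treaps~\cite{SA96} are the standard example among binary search trees. Golovin
carried the property over to external memory with the B-Treap~\cite{G09} and the
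B-Skip-List~\cite{G10}. Bender, Farach-Colton, Goodrich and
Koml\'os~\cite{BFGK24} gave another approach, based on history-independent
partitions into groups of size $\Theta(\alpha)$.

Safavi and Seybold~\cite{SS23,SS25} introduced RBSTs, which combine fast
searches with few writes and a load-factor close to one. Theirs is the only
analysis of RBSTs that we know. Most of its effort goes into the size bound,
which needs one induction for small subtrees, another for large ones, and two
appendices (see Table~\ref{tab:overview}).\footnote{We compare with the proofs
in~\cite{SS23}. For the proceedings version~\cite{SS25} we rely on its abstract,
which adds a bound on the reads of updates, and on its section headings, which
retain the top-down size analysis and both appendices.}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{7.2cm}|p{5.2cm}}
Bound & Proof in~\cite{SS23} & Proof here\\ \hline
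Search & Layers of priorities, two-sided counting process, negative binomial
comparison & Weights shrink geometrically\\
Size & Tail bounds, separate lemmas for fan-outs $2$ and $3$, induction for
buffers, induction for the primary tree, and a third induction for a binomial
inequality & One induction for all fan-outs\\
Updates & Layers of priorities, combined with the size bound &
Size bound and a charge of $O(1/\alpha)$ per primary node on the path
\end{tabular}
\caption{Ingredients of the two analyses.}\label{tab:overview}
\end{table}

\subsection{Contribution and Paper Outline}

We give a short, self-contained proof of the following result.

\begin{theorem}[Safavi and Seybold]\label{thm:main}
Let $\alpha\ge2$ and $\eps\in(0,1/2]$. The $(\alpha,\eps)$-RBST is UR, and its
operations need $O(1)$ blocks of main memory. For every set of $n\ge1$ keys and
every fixed operation, the following bounds hold in expectation.
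\begin{enumerate}
\item[(a)] A search reads $O(\eps^{-1}+\log_\alpha n)$ blocks.
\item[(b)] At most $\max\{1,\eps n/\alpha\}$ blocks are not full. For
$n\ge\alpha/\eps$, there are at most $(1+\eps)n/\alpha$ blocks and the
load-factor is at least $1-\eps$.
\item[(c)] An insertion or deletion writes
$O(\eps^{-1}+\log_\alpha(n)/\alpha)$ blocks. This is $O(1/\eps)$ for
$\alpha=\Omega(\log n/\log\log n)$.
\end{enumerate}
For $\alpha=1$, the same holds with $\log n$ in place of $\log_\alpha n$.
\end{theorem}

Section~\ref{sec:def} recalls the trees and gives the algorithms.
Sections~\ref{sec:search}, \ref{sec:size} and~\ref{sec:update} prove (a), (b)
and~(c). The two facts behind them are that the gap around a fixed point is
short on average (Lemma~\ref{lem:gap}), and that a node with several gaps
rarely has a very short one in any given position (Lemma~\ref{lem:small}).
Appendix~\ref{sec:app} adds the bounds for range searches and for the reads of
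updates. Theorem~\ref{thm:main} does not depend on it.

The tools are classical. Lemma~\ref{lem:gap} is a one-dimensional sampling bound
in the style of Clarkson and Shor~\cite{CS89}, proved by backwards
analysis~\cite{S93}. Weighing the cost of rebuilding a subtree against its
probability is familiar from Treaps with costly rotations~\cite{SA96}.
From~\cite{SS23} come the trees, the idea of rebuilding only $O(1)$ subtrees of
a node, and the view of subtree weights as a uniform composition. What we add
is the way these pieces are combined, above all the induction
hypothesis~\eqref{eq:hyp}.

\section{Randomized Block Search Trees}\label{sec:def}

We picture keys as points of the real line. A uniformly random order on the key
universe, the \emph{priority order}, is fixed in advance. It is independent of
the operations and can be evaluated without block accesses. The words
\emph{first}, \emph{last}, \emph{after} and \emph{rank} refer to this order,
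while \emph{left} and \emph{right} refer to the line. Any $k$ keys cut the line
into $k+1$ open intervals, their \emph{gaps}.

Fix $\rho=\Theta(\alpha/\eps)$ with $\rho\ge10\alpha/\eps$. This includes the
choice $\rho=108\alpha/\eps$ of~\cite{SS23}. A set $S$ of \emph{weight} $w=|S|$
has \emph{fan-out}
\[
\delta=\delta(w)=\min\bigl\{\alpha+1,\ \max\{1,\lceil(w-\alpha)/\rho\rceil\}\bigr\}.
\]
The tree $T(\emptyset)$ is empty. Otherwise, the root block of $T(S)$ stores the
set $B$ of the first $\min\{\alpha,w\}$ keys of $S$, and it is \emph{full} if
$|B|=\alpha$. The first $\delta-1$ keys are its \emph{separators}. Their gaps
divide $S\setminus B$ into $\delta$ possibly empty \emph{sections}, and the
trees of the sections are the subtrees of the root. Thus only leaves can fail
to be full, and $T(S)$ is a list of blocks if $\delta=1$.

A node is \emph{primary} if $\delta=\alpha+1$, and \emph{secondary} otherwise.
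The least weight of a primary node is
$\tau=\lfloor\alpha+\alpha\rho\rfloor+1>\alpha^2$. By definition,
\begin{equation}\label{eq:fan}
w-\alpha>(\delta-1)\rho\quad\text{if }\delta\ge2,
\qquad\qquad
w\le\alpha+\delta\rho\le2\delta\rho\quad\text{if }w<\tau .
\end{equation}

We often use the following evident principle.

\begin{observation}\label{obs:fresh}
Condition on an event that is invariant under permuting the priorities within a
set $Y$. Then $Y$ is still in uniformly random order.
\end{observation}

For example, it applies to the event that $Y$ is a section at a given position
in the tree, since all keys of a section come after the keys stored above it.

\paragraph{Storage}
A block is addressed by its first key, its \emph{label}. It also stores its
depth, its parent's label, and each child's label and weight. As noted
in~\cite{SS23}, the write bound requires giving up exact weights. We do so by
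capping every stored weight at $\tau$. The number of keys in a block plus its
stored weights equals its weight if that is at most $\tau$, and exceeds $\tau$
otherwise. So a block of weight $w$ reveals $\delta(w)$ and $\delta(w\pm1)$.
All fields are functions of the key set and the priorities, so the tree is UR.
As in~\cite{SS23}, we count accesses to labelled blocks and leave their
placement to a UR hash table~\cite{BG07}.

\paragraph{Successor and range search}
The \emph{search path} of a non-key $q$ starts at the root and always follows
the gap of $q$. Its blocks contain the predecessor and the successor of $q$. To
find a key, we search for a point just beside it. A range search traverses the
tree and enters exactly those children whose gaps meet the range. With parent
pointers, a traversal takes $O(1)$ reads per visited node in total, no writes,
and $O(1)$ blocks of memory.

\subsection{Insertion and Deletion by Rebuilding Sections}\label{sec:alg}

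Let $x\notin X$. An update turns one of $T(X)$ and $T(X\cup\{x\})$ into the
other. For $S\subseteq X$, write $S'=S\cup\{x\}$, and let $B$ and $B'$ be the
keys in the roots of $T(S)$ and $T(S')$.

The update \emph{descends} from $S=X$. If $|S|\ge\tau$ and $x\notin B'$, the two
roots have the same keys and separators, and we replace $S$ by its section in
the gap of $x$. Otherwise the descent \emph{stops}.

Consider the set $S$ at the stop. If $|S|<\alpha$, all sections are empty.
Otherwise $S'\setminus B'$ consists of $S\setminus B$ and one more key $y$:
\begin{equation}\label{eq:y}
y=x\ \text{ if }x\notin B',\qquad
y=\text{last key of }B=\text{first key of }S'\setminus B'\ \text{ if }x\in B'.
\end{equation}
A section of $S$ or $S'$ is \emph{kept} if both roots have it, with the same gap
and the same keys. Otherwise it is \emph{changed}. In particular, a section that
contains $y$ is changed. We can find $y$, the new separators and the changed
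gaps from $x$ and the old root block, because a key that moves up in a deletion
is the label of a child. We then do the following.

\begin{enumerate}
\item Copy the old changed sections to a sorted scratch array, adding or
removing $y$. Each batch of $\alpha$ consecutive keys of a section is collected
by a read-only traversal. Then free the trees of these sections.
\item Build the trees of the new changed sections top-down, with the pending
nodes on a stack in external memory. A pending node knows the subarray lying in
all gaps that lead to it. Its subtree consists of the keys in this subarray
that come after the last key of its parent. One scan of the subarray finds its
block and separators. A second scan finds the subarray, weight and label of
each child.
\item Replace the root block at the stop and correct its entry in its parent.
If its label has changed, correct the parent pointers of the kept children.
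Erase the scratch space.
\end{enumerate}

No higher block changes, since every node passed by the descent keeps its label
and its capped weight $\tau$. The array and the stack cost $O(1)$ writes per
block that is freed or built. Hence we have the following.

\begin{observation}\label{obs:alg}
An update uses $O(1)$ blocks of memory and makes $O(1+b+c)$ writes. Here $b$
counts the blocks in the trees of all changed sections, and $c$ counts the
corrected parent pointers. We have $c\le\delta(|S|)$, and $c=0$ unless $x$ is
the first key of $S'$.
\end{observation}

\section{Bounds for Searching}\label{sec:search}

\begin{lemma}[Gap]\label{lem:gap}
Let $w\ge k$ keys be in uniformly random order, and let $q$ be a fixed point
that is not one of them. Among the gaps of the first $k$ keys, the gap of $q$
contains at most $2w/(k+1)$ keys in expectation.
\end{lemma}

\begin{proof}
Fix a rank $j>k$ and condition on the set of the $k+1$ keys with ranks
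$1,\dots,k,j$. Each of them is equally likely to have rank $j$. That key lies in
the gap of $q$ only if it is the predecessor or the successor of $q$ in this
set, which has probability at most $2/(k+1)$. Sum over $j$.
\end{proof}

Applying this at each node of a search path gives Theorem~\ref{thm:main}(a).

\begin{lemma}[Search]\label{lem:search}
Let $\alpha\ge2$. In an RBST on $n\ge1$ keys, the search path of a fixed point
has in expectation at most $2\log_\alpha n$ primary nodes and at most
$2+4\rho/\alpha=O(1/\eps)$ secondary nodes.
\end{lemma}

\begin{proof}
Condition on the key set of the topmost secondary subtree on the path. By
Lemma~\ref{lem:gap} and~\eqref{eq:fan}, the path continues into a section of
expected weight at most $2w/\delta\le4\rho$. All nodes of the path except the
final one are full, which gives the second bound.

Let $D$ be the number of primary nodes on the path. We may assume $n>\alpha^2$,
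as otherwise $D=0$. Let $W_i$ be the weight of the path's node at depth $i$ if
$i<D$, and let $W_i=0$ otherwise. With $r=(\alpha+1)/2$, Lemma~\ref{lem:gap}
gives $\E[W_{i+1}]\le\E[W_i]/r$. By Markov's inequality,
\[
\Pr[D>i]=\Pr[W_i>\alpha^2]\le n\alpha^{-2}r^{-i}.
\]
Since $r\ge\sqrt\alpha$, the right side is at most $1$ at
$i_0=\lceil2\log_\alpha n\rceil-4$. Since $r\ge3/2$, summing over $i$ gives
$\E[D]\le i_0+3\le2\log_\alpha n$.
\end{proof}

This is our only use of $\alpha\ge2$. For $\alpha=1$, the key of rank $j$ is in
a primary node on the path of $q$ only if it is a neighbor of $q$ among the
first $j$ keys. So $\E[D]\le\sum_{j\le n}2/j$, as for Treaps.

\section{Bounds on Size by a Single Induction}\label{sec:size}

Let $t=\lfloor\rho/4\rfloor$. Since $\alpha/\eps\ge2$, we have
$t\ge2.5\alpha/\eps-1\ge2\alpha/\eps$.

\begin{lemma}[Small Sections]\label{lem:small}
Let $w_1,\dots,w_\delta$ be the section weights, from left to right, of a
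randomly ordered set with fan-out $\delta\ge2$. Then $\Pr[w_i<t]\le1/4$ for
every $i$.
\end{lemma}

\begin{proof}
Condition on the keys of the root that are not separators, and discard them. By
\eqref{eq:fan}, more than $(\delta-1)\rho$ keys remain, and the separators are a
uniformly random $(\delta-1)$-subset of these. Such subsets correspond
bijectively to the vectors $(w_1,\dots,w_\delta)$ of non-negative integers with
sum $w-\alpha$. So all $w_i$ have the same distribution. If $w_1<t$, then one of
the $t$ leftmost remaining keys is a separator. This has probability at most
$t/\rho\le1/4$.
\end{proof}

We now prove a linear bound with one unit to spare. In the induction step, each
large section supplies one spare unit, and each small section uses up at most
one. Small sections are rare, so two sections already leave the unit that their
parent needs.

\begin{theorem}[Size]\label{thm:size}
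The expected number $e(n)$ of non-full blocks in an RBST on $n$ keys is at most
$\max\{1,\eps n/\alpha\}$.
\end{theorem}

\begin{proof}
If $\delta(w)=1$, the tree is a list and $e(w)\le1$. This covers all $w<t$. As
$2/t\le\eps/\alpha$, it suffices to prove by induction that
\begin{equation}\label{eq:hyp}
e(w)\le 2w/t-1\qquad\text{for all }w\ge t.
\end{equation}
For $\delta=1$ this follows from $e(w)\le1$. For $\delta\ge2$ the root is full,
and every section satisfies $e(w_i)\le2w_i/t-1+2\cdot\mathbf 1[w_i<t]$. By
Observation~\ref{obs:fresh} and Lemma~\ref{lem:small},
\[
e(w)=\sum_{i=1}^{\delta}\E[e(w_i)]
\le\frac{2w}{t}-\delta+\frac{2\delta}{4}\le\frac{2w}{t}-1.\qedhere
\]
\end{proof}

At most $n/\alpha$ blocks are full. So the number $|T(Y)|$ of blocks in the tree
of any randomly ordered set $Y$ satisfies
\begin{equation}\label{eq:blocks}
\E\,|T(Y)|\le2\,(1+|Y|/\alpha).
\end{equation}
The next statement completes Theorem~\ref{thm:main}(b).

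\begin{corollary}[Load-Factor]
If $|X|=n\ge\alpha/\eps$, then $\E\,|T(X)|\le(1+\eps)n/\alpha$, and the
load-factor $n/(\alpha|T(X)|)$ has expectation at least $1-\eps$.
\end{corollary}

\begin{proof}
Add the full blocks to the bound of Theorem~\ref{thm:size}. By Jensen's
inequality, the expected load-factor is then at least $1/(1+\eps)\ge1-\eps$.
\end{proof}

\section{Bounds for Dynamic Updates}\label{sec:update}

For a set $S$ and a key $x\notin S$, let $M=\sum_Y(1+|Y|/\alpha)$, where $Y$
runs over the changed sections of $S$ and of $S'$. We first show that all these
sections lie in four gaps of a random sample.

\begin{lemma}[Change]\label{lem:change}
Fix $S$, of weight $w$ and fan-out $\delta$, and let $S'$ be in uniformly random
order. Conditioned on any rank of $x$ in $S'$, we have
$\E[M]=O\bigl(1+w/(\alpha\delta)\bigr)$.
\end{lemma}

\begin{proof}
The fan-out of $S'$ is $\delta$ or $\delta+1$. If $\delta=1$, the two roots have
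at most three sections, with at most $2w+1$ keys in total, and we are done.

Let $k=\delta-1\ge1$. Let $s_1,s_2,\dots$ be the keys of $S$ in priority order,
which is uniform and independent of the rank of $x$. The keys of
$C=\{s_1,\dots,s_{k-1}\}$ are separators in both roots. Any other separator of
either root is $s_k$, $s_{k+1}$ or $x$, and $y$ is $s_\alpha$ or $x$. So a gap
of $C$ that avoids
\[
Q=\{x,\ s_k,\ s_{k+1},\ s_\alpha\}
\]
is the gap of a kept section. The changed sections thus lie in at most four gaps
of $C$, and each root has at most seven of them.

By Lemma~\ref{lem:gap}, the gap of $C$ around $x$ has at most $2w/k$ keys of $S$
in expectation. For $s_j\in Q$ we have $j\ge k$. We condition on $s_j$ and apply
the lemma to $S\setminus\{s_j\}$ with $q=s_j$, which gives the same bound. The
four gaps therefore contain at most $8w/k+4$ keys of $S'$ in expectation. Hence
$\E[M]\le14+2(8w/k+4)/\alpha$, and $k\ge\delta/2$.
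\end{proof}

\begin{theorem}[Updates]\label{thm:update}
An update writes $O(\eps^{-1}+\log_\alpha(n)/\alpha)$ blocks in expectation. In
particular, this bounds the expected number of blocks in which the two trees
differ.
\end{theorem}

\begin{proof}
We first check that changed sections are randomly ordered. Suppose the descent
stops at $S$ and $Y$ is a changed section. Permute the priorities within $Y$.
The keys and separators above the stop are unaffected. If $y\notin Y$, so are
those of both roots. If $y\in Y$, then $Y$ is a section of $S'$, whose root keeps
its keys and separators, and the key defined by~\eqref{eq:y} is again in $Y$. In
both cases the descent still stops at $S$ and $Y$ is still changed.
Observation~\ref{obs:fresh} and~\eqref{eq:blocks} now give $\E[b]\le2\,\E[M]$,
with $M$ taken at the stop. By Observation~\ref{obs:alg}, it remains to bound
the expectation of $Z=1+M+c$.

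Condition on the descent reaching a set $S$ of weight $w$. Then $S'$ is in
uniformly random order.

If $w<\tau$, the descent stops here. We have $w\le2\delta\rho$ and
$\E[c]\le\delta/(w+1)\le1$, so Lemma~\ref{lem:change} gives
$\E[Z]=O(\rho/\alpha)$. Stops of this kind thus contribute $O(1/\eps)$ in total.

If $w\ge\tau>\alpha^2$, the descent stops here only if $x$ has rank at most
$\alpha$ in $S'$. By Lemma~\ref{lem:change}, a stop at $S$ contributes at most
\[
\frac{\alpha}{w+1}\cdot O\Bigl(1+\frac{w}{\alpha^2}\Bigr)+\frac{\alpha+1}{w+1}
=O\Bigl(\frac1\alpha\Bigr)
\]
to the conditional expectation of $Z$, where the second term accounts for $c$.
Every such set that is reached belongs to a primary node on the search path of
$x$ in $T(X)$. By Lemma~\ref{lem:search}, stops of this kind contribute
$O(\log_\alpha(n)/\alpha)$ in total.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

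\appendix
\section{Additional Proofs: Range Search and Reads of Updates}\label{sec:app}

Let $\lambda(n)=1/\eps$ for $n<\tau$, and $\lambda(n)=1/\eps+\log_\alpha n$
otherwise. By Lemma~\ref{lem:search}, a search path in a tree on $n$ keys has
expected length $O(\lambda(n))$.

\begin{corollary}[Range-Search]\label{cor:range}
A search for a fixed range with $K$ result keys reads $O(\lambda(n)+K/\alpha)$
blocks in expectation.
\end{corollary}

\begin{proof}
We may assume that the endpoints $q,q'$ are not keys. Let $P$ be the set of
nodes on their search paths. Every other visited node lies in a subtree that
hangs off $P$ and holds only result keys. A node $v\in P$ with $J_v$ separators
in the range has at most $J_v+1$ such subtrees.

Let $H_v$ count the result keys in the subtree of $v$ that lie outside the gaps
of $q$ and $q'$ at $v$. These keys do not pass to a child in $P$, so
$\sum_{v\in P}H_v\le K$. Condition on the key set of the subtree of $v$, say
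with $w$ keys, $R$ of them in the range. Lemma~\ref{lem:gap} gives
$R\le\E[H_v]+4w/\delta$. With~\eqref{eq:fan} we obtain
\[
\E[J_v]=R\,(\delta-1)/w\le\E[H_v]/\rho+4 .
\]
So the expected number of hanging subtrees is at most $K/\rho+5\,\E|P|$. They
hold at most $K$ keys in total, and each is randomly ordered by
Observation~\ref{obs:fresh}. By~\eqref{eq:blocks}, they have
$O(\E|P|+K/\alpha)$ blocks in expectation.
\end{proof}

The next bound is stated in~\cite{SS25} with $\log n$ in place of the inner
$\log_\alpha n$.

\begin{corollary}[Reads of Updates]
The expected number of blocks read by an update is
\[
O\Bigl(\eps^{-2}+\Bigl(1+\frac{\eps^{-1}+\log_\alpha n}{\alpha}\Bigr)
\log_\alpha n\Bigr).
\]
\end{corollary}

\begin{proof}
We claim that a changed section $Y$ costs $O((1+|Y|/\alpha)\lambda(|Y|))$ reads
in expectation. Recall from the proof of Theorem~\ref{thm:update} that $Y$ is
randomly ordered.

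In Step~1, we collect the next $\alpha$ keys to the right of a point $q$ by a
left-to-right preorder traversal of $T(Y)$. It holds the $\alpha$ leftmost keys
right of $q$ that it has seen. It skips every gap that lies left of $q$ or right
of $\alpha$ held keys. When it reaches a gap with left endpoint $\ell$, it has
seen all keys of the batch up to $\ell$. So it visits only nodes that a range
search for the batch would visit. The batches depend only on the set $Y$, so
each costs $O(\lambda(|Y|))$ expected reads by Corollary~\ref{cor:range}.

In Step~2, a key $z$ is scanned only for nodes on the search path of a point
just right of $z$. The scans therefore have expected total length
$O(|Y|\lambda(|Y|))$, and one read delivers $\alpha$ keys. All other work in the
two steps takes $O(1)$ reads per block of $T(Y)$. With~\eqref{eq:blocks}, this
proves the claim.

The descent reads $O(1+\log_\alpha n)$ blocks in expectation. By the claim, the
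rest of the update takes $O(\E[Z\,\lambda(|S|)])$ expected reads, where $S$ is
the set at the stop. The two contributions to $\E[Z]$ in the proof of
Theorem~\ref{thm:update} bound this by
\[
O(\eps^{-1})\cdot\eps^{-1}
+O\bigl(\log_\alpha(n)/\alpha\bigr)\cdot(\eps^{-1}+\log_\alpha n).\qedhere
\]
\end{proof}

\end{document}
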